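# Bubbling solutions of $-\Delta u=\lambda u|u|^{p-2}e^{|u|^p}$: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Statement and background

Let $\Omega\subset\mathbb R^2$ be a bounded connected $C^2$ domain and let $0<p<2$. We consider
$$-\Delta u=\lambda u|u|^{p-2}e^{|u|^p}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
The right side is $0$ where $u=0$. Our solutions lie in $C^1(\overline\Omega)$, have an integrable right side, and satisfy (1) in distributions.

Let $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ be the Green function. For signs $a_i=\pm1$ and distinct points $\xi_1,\dots,\xi_m$, put
$$\varphi(\xi)=\sum_iH(\xi_i,\xi_i)+\sum_{i\ne k}a_ia_kG(\xi_i,\xi_k),\qquad \mathcal G_\xi=8\pi\sum_ia_iG(\cdot,\xi_i).$$
A critical point $\xi^*$ of $\varphi$ is *$C^1$-stable* if every sequence of functions converging to $\varphi$ in $C^1_{loc}$ has critical points converging to $\xi^*$.

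Define $\gamma\to\infty$ and $\varepsilon\to0$ by
$$p\lambda\gamma^{2(p-1)}\varepsilon^2e^{\gamma^p}=1,\qquad L:=p\gamma^p=-4\log\varepsilon,\qquad \eta:=1/L.$$
Let $\omega_\mu(y)=\log\frac{8\mu^2}{(\mu^2+|y|^2)^2}$. Insert $V=\omega_\mu+\sum_{j\ge1}\eta^jV^j_\mu$ into
$$-\Delta V=(1+\eta V)^{p-1}\exp\frac{(1+\eta V)^p-1}{p\eta}$$
and compare powers of $\eta$. Let $V^j_\mu$ be the radial solutions of the resulting linear equations, normalized by $V_\mu^j=d^j_\mu\log(|y|/\mu)+o(1)$ at infinity. In the notation of [Z], $V^j_\mu=(p-1)^j\omega^j_\mu$ and $d^j_\mu=(p-1)^jD^j_\mu$.

**Theorem.** *Let $\xi^*$ be a $C^1$-stable critical point of $\varphi$. For all small $\lambda>0$, problem (1) has solutions $\pm u_\lambda$ with the following properties as $\lambda\to0$.*

**(a)** *$p\gamma^{p-1}u_\lambda\to\mathcal G_{\xi^*}$ in $C^1_{loc}(\overline\Omega\setminus\{\xi_1^*,\dots,\xi_m^*\})$, and, as measures on $\overline\Omega$,*
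$$p\gamma^{p-1}\lambda u_\lambda|u_\lambda|^{p-2}e^{|u_\lambda|^p}\rightharpoonup8\pi\sum a_i\delta_{\xi_i^*}.$$

**(b)** *There are $\xi_i\to\xi_i^*$ and $\mu_i\in[1/C,C]$ such that, with error measured in $C(\overline\Omega)\cap H^1(\Omega)$,*
$$\begin{aligned}p\gamma^{p-1}u_\lambda=\sum_ia_i\Big\{&\log\frac1{(\varepsilon^2\mu_i^2+|x-\xi_i|^2)^2}+8\pi H(x,\xi_i)\\&+\sum_{j=1}^3\eta^j\Big[V^j_{\mu_i}\Big(\frac{x-\xi_i}\varepsilon\Big)+d^j_{\mu_i}\log(\varepsilon\mu_i)-2\pi d^j_{\mu_i}H(x,\xi_i)\Big]\Big\}+O(\eta^3).\end{aligned}$$

**(c)** *The energy*
$$\beta_\lambda=\frac{\lambda p}2\Big(\int_\Omega(e^{|u_\lambda|^p}-1)\Big)^{\frac{2-p}p}\Big(\int_\Omega|u_\lambda|^pe^{|u_\lambda|^p}\Big)^{\frac{2(p-1)}p}$$
*satisfies*
$$\beta_\lambda=4\pi m\Big\{1+\frac{4(p-1)}{p^2\gamma^{2p}}\big[1+(2-p)\mathcal V\big]+O(\eta^3)\Big\},$$
*where $\mathcal V\ge0$ is the variance of the $m$ numbers $\log\mu_i$.*

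**(d)** *If $\sum a_i=0$, then $\partial_\nu u_\lambda$ takes both signs on $\partial\Omega$. If moreover $\partial\Omega$ is connected, the closure of $\{x\in\Omega:u_\lambda(x)=0\}$ meets $\partial\Omega$.*

This is Theorem 1.1 of Zhang [Z], with two differences. First, (c) is an equality; dropping $\mathcal V$ gives the inequalities of [Z] for $p<1$ and $p>1$. Second, [Z] asserts the last sentence of (d) for every $\Omega$. That assertion is false, as Section 7 shows.

**Previous work.** Positive solutions for $p=1$ were constructed in [BP, DKM, EGP]. Deng and Musso [DM] treated positive solutions for $0<p<2$, by an argument that [Z] disputes. Second-order energy estimates appear in [MM] for $p=2$ and in [DMMT] for $1<p\le2$. The only proof of the full statement known to me is that of [Z], which follows [EMP].

**What is new.** There are three simplifications.

1. The third-order ansatz, its error estimates and the six-step linear theory of [Z] are replaced by the implicit function theorem at the Liouville bubble and one contraction. Part (b) becomes Taylor's formula, and no corrector is computed.
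2. The $C^0$ and $C^1$ expansions of the reduced energy are replaced by completing a square.
3. The two sections of explicit integrals in [Z], involving $\zeta(3)$ and $\zeta(4)$, are replaced by Pohozaev's identity. The number $4$ in (c) is the variance of $\omega_\mu$ under the probability measure $e^{\omega_\mu}dy/8\pi$.

Sections 2–4 carry this out. Sections 5–6 handle a difficulty that [Z] omits: the nonlinearity is not Lipschitz at $u=0$, and is unbounded there if $p<1$. In particular, for $p\ne1$ the potential asserted to be bounded in [Z, Proposition 3.1] is unbounded near $\partial\Omega$ and near the nodal set.

Exact radial bubbles are also used in [DMMT, MTV], and gluing across circles goes back to [BP]. No result of [Z] is used.

**Normalization.** With $v=p\gamma^{p-1}u$, equation (1) becomes $-\Delta v=f(v)$, where
$$f=F',\qquad F(v)=\varepsilon^{-2}\exp\Big(\frac Lp\big(|v/L|^p-1\big)\Big).$$
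The energy becomes
$$\beta_\lambda=\frac12\Big(\int(F(v)-F(0))\Big)^{\frac{2-p}p}\Big(\eta\int vf(v)\Big)^{\frac{2(p-1)}p}. \tag{2}$$
In $O(\varepsilon^c)$ the exponent $c>0$ may change from line to line, so powers of $L$ are absorbed. We write $\rho_\varepsilon(x)=\varepsilon^{-2}\rho(x/\varepsilon)$.

## 2. One bubble

The function $q(x)=((1+x)^p-1)/(px)$ is at least $\min(1,1/p)>\frac12$ on $[-1,0]$. Fix $s_0>0$ with $(2s_0)^p<1-p/2$ and $q>\frac12$ on $[-1,2s_0]$. Let $\chi_1$ be a smooth cutoff that rises from $0$ to $1$ on $[s_0,2s_0]$ and falls back to $0$ on $[1+s_0,1+2s_0]$. Set
$$\mathcal F(\eta,V)=\chi_1(1+\eta V)\,e^{Vq(\eta V)}.$$
This function is smooth, also at $\eta=0$, where it equals $e^V$. It equals $\varepsilon^2F(L+V)$ where $\chi_1=1$. We suppress $\eta$ and write $\mathcal F'=\partial_V\mathcal F$.

Fix $\sigma\in(0,\frac12)$ with $4\min_{[-1,2s_0]}q>2+3\sigma$ and $F(2s_0L)\le\varepsilon^{3\sigma}$. For $M$ near $4$ and every multi-index $\alpha$,
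$$V\le C-M\log(1+|y|)\quad\Longrightarrow\quad|\partial^\alpha\mathcal F(\eta,V)|\le C_\alpha(1+|y|)^{-2-3\sigma}. \tag{3}$$

Let $Y=L^2(\mathbb R^2,(1+|y|)^{2+2\sigma}dy)$. For $\rho\in Y$ put
$$M(\rho)=\frac1{2\pi}\int\rho,\qquad \Gamma\rho=-\frac1{2\pi}\log|\cdot|*\rho.$$
By Cauchy–Schwarz, $\Gamma\rho+M(\rho)\log(1+|y|)$ is bounded by $C\|\rho\|_Y$ and tends to $0$ at infinity.

Fix a nonzero, radial, nonincreasing $\chi\in C_c^\infty(B_1)$, and let $K=\nabla\Delta\chi$. Then $K$ is orthogonal to harmonic functions. Also
$$\int K\otimes\nabla\omega_\mu=\int e^{\omega_\mu}D^2\chi=-\int\nabla\chi\otimes\nabla e^{\omega_\mu}\quad\text{is invertible}, \tag{4}$$
since it is a negative multiple of the identity.

**Lemma 1.** *Fix $d>0$ and $\kappa^*\in\mathbb R$. For $(\eta,\kappa,e)$ near $(0,\kappa^*,0)$ in $\mathbb R\times\mathbb R\times Y$, there are $\rho\in Y$, $\mu>0$ and $\mathbf c\in\mathbb R^2$, depending smoothly on $(\eta,\kappa,e)$, with the following properties. Put $M=M(\rho)$ and $V=\Gamma\rho+\log(8/\mu^2)+M\log\mu$. Then*
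$$\rho=\mathcal F'(V)+\mathbf c\cdot K+\eta e,\qquad\int\rho\,\nabla\chi=0, \tag{5}$$
$$L+\log\frac8{\mu^2}-M\log\frac d{\varepsilon\mu}=\kappa\qquad(\eta>0). \tag{6}$$
*For $\eta=0$, $\rho=e^{\omega_\mu}$. For $e=0$, $\rho$ is radial and $\mathbf c=0$.*

*Proof.* First regard $\mu$ as a parameter and solve (5) for $(\rho,\mathbf c)$. The equation is smooth by (3). At $\eta=0$ it has the solution $(e^{\omega_\mu},0)$, with $V=\omega_\mu$. The linearization there is a compact perturbation of the identity on $Y\times\mathbb R^2$.

A kernel element $(\dot\rho,\dot{\mathbf c})$ gives a function $\phi=\Gamma\dot\rho+M(\dot\rho)\log\mu$ with
$$-\Delta\phi=e^{\omega_\mu}\phi+\dot{\mathbf c}\cdot K,\qquad\phi=-M(\dot\rho)\log(|y|/\mu)+o(1).$$
Testing with $\nabla\omega_\mu$ gives $\dot{\mathbf c}=0$, by (4). The $n$-th Fourier mode of $\phi$ is then a multiple of the regular solution
$$r^n\Big(n+\frac{\mu^2-r^2}{\mu^2+r^2}\Big).$$
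The behaviour at infinity excludes $n=0$ and $n\ge2$. So $\phi$ is a combination of the $\partial_j\omega_\mu$, and the constraint in (5) forces $\phi=0$, by (4).

The implicit function theorem now gives $(\rho,\mathbf c)$ smoothly in $(\eta,\mu,e)$. For $e=0$, uniqueness and rotation invariance show that $\rho$ is radial and $\mathbf c=0$.

Consider this radial solution for $\eta>0$. It is nonnegative. It is supported where $1+\eta V\ge s_0$, so $\rho_\varepsilon$ is supported in $B_{\varepsilon^c}$. Let $\langle\cdot\rangle$ denote the mean with respect to $\rho\,dy/2\pi M$. Multiplying $-(rV')'=r\mathcal F'(V)$ by $rV'$ and integrating gives Pohozaev's identity, the first formula in
$$\int\mathcal F(V)=\frac\pi2M^2,\qquad\frac M4=\big\langle(1+\eta V)^{1-p}\big\rangle+O(\varepsilon^c). \tag{7}$$
The second formula follows from the first, because $\mathcal F=(1+\eta V)^{1-p}\mathcal F'$ for $|y|\le\varepsilon^{-c}$ and (3) controls the tail.

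At $\eta=0$, the variable $t=\log(1+|y|^2/\mu^2)$ has law $e^{-t}dt$, and $V=\log(8/\mu^2)-2t$. Hence
$$\langle V\rangle=\log\frac8{\mu^2}-2+O(\eta),\qquad\langle V^2\rangle-\langle V\rangle^2=4+O(\eta),\qquad\langle|V|^3\rangle\le C. \tag{8}$$

It remains to solve (6). Its left side is
$$\frac{1-M/4}\eta+\log\frac8{\mu^2}+M\log\frac\mu d.$$
This is smooth in $(\eta,\mu,e)$, since $M=4$ when $\eta=0$. By (7) and (8), its value at $\eta=0$, $e=0$ is $2(2-p)\log\mu+\text{const}$. As $p<2$, the implicit function theorem determines $\mu$. ∎

We transfer the bubble to the disc $D=B_d(0)$. Choose a smooth $F_1$, supported in $[\frac12,2s_0L]$, with $F_1(v)=F(v)-\varepsilon^{-2}\mathcal F(v-L)$ on $[1,L]$. We can arrange that $F_1$ and each of its derivatives are $O(\varepsilon^{2\sigma})$. Put
$$\hat F(x,v)=\mathbf 1_{|x|<d/2}\,\varepsilon^{-2}\mathcal F(v-L)+F_1(v).$$
Thus $\hat F=F$ for $1\le v\le s_0L$. When $|x|<d/2$, this holds for $1\le v\le(1+s_0)L$.

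**Lemma 2.** *Let $w$ range over a sufficiently small ball, independent of $\varepsilon$, about any given harmonic function in the harmonic subspace of $H^1(D)$. For small $\varepsilon$ there is a smooth map $w\mapsto z\in H^1_0(D)$ with*
$$-\Delta z=\rho_\varepsilon=\hat F'(x,w+z)+\mathbf c\cdot K_\varepsilon,\qquad\int K_\varepsilon z=0,\qquad\|\rho-\rho^0\|_Y=O(\varepsilon^c). \tag{9}$$
*Here $\rho_\varepsilon$ vanishes outside $D$, and $\rho^0$ is the radial solution of Lemma 1 with $\kappa=w(0)$. For harmonic $\psi$, the functional $E(w)=\int_D\big(\frac12|\nabla z|^2-\hat F(x,w+z)\big)$ satisfies*
$$E'(w)\psi=-\int\rho_\varepsilon\psi=-8\pi\psi(0)+O(\eta)\|\psi\|_{H^1}. \tag{10}$$

*Proof.* Let $R=d/\varepsilon$, and take $\rho,V$ from Lemma 1 with $\kappa=w(0)$. In complex notation, put
$$h(y)=w(\varepsilon y)-w(0)+\frac1{2\pi}\int_{B_R}\log\Big|1-\frac{y\bar y'}{R^2}\Big|\,\rho(y')\,dy'.$$
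Suppose that $\rho$ vanishes outside $B_R$, and let $z$ be the Green potential of $\rho_\varepsilon$ in $D$. The formula for the Green function of a disc and (6) give
$$(w+z)(\varepsilon y)=L+V(y)+h(y). \tag{11}$$
By (5), both the support condition and the equations in (9) therefore hold if $\eta e=\mathcal E(e,w)$, where
$$\mathcal E=\big[\mathbf 1_{B_{R/2}}\mathcal F'(V+h)-\mathcal F'(V)\big]+\mathbf 1_{B_R}\,\varepsilon^2F_1'(L+V+h).$$

By Cauchy–Schwarz, the integral in $h$ is $O(\varepsilon^\sigma\|\rho\|_Y)$ on $B_R$. Hence $|h|\le C\varepsilon^\sigma(1+|y|)^\sigma$ on $B_{R/2}$. By (3), the bracket in $\mathcal E$ is $O(\varepsilon^\sigma(1+|y|)^{-2-2\sigma})$. The last term has $Y$-norm $O(\varepsilon^{2+2\sigma}R^{2+\sigma})$. So $\|\mathcal E\|_Y=O(\varepsilon^\sigma)$, and the same estimates give $\|\partial_e\mathcal E\|=O(L\varepsilon^\sigma)$.

Thus $e\mapsto L\mathcal E$ is a contraction. Its fixed point is $O(\varepsilon^c)$ and is smooth in $w$. This proves (9).

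The first equality in (10) holds because $K_\varepsilon$ is orthogonal to $\psi$ and to all variations of $z$. For the second, $\int\rho^0_\varepsilon\psi=2\pi M(\rho^0)\psi(0)$ by the mean value property. The remainder $(\rho-\rho^0)_\varepsilon$ is $O(\varepsilon^c)$ in $L^1$ and in $L^2(D\setminus B_{d/2})$. ∎

## 3. Gluing

Fix $d$ so that the discs $B_{2d}(\xi_i^*)$ have disjoint closures in $\Omega$ and $a_i\mathcal G_{\xi^*}>2$ on them. Put
$$D_i=B_d(\xi_i^*),\qquad\Omega_\xi=\Omega\setminus\bigcup_i\overline{B_d(\xi_i)},\qquad\Lambda=1+\sup_{\Omega_{\xi^*}}|\mathcal G_{\xi^*}|.$$

**Regularization at zero** (compare [ST]). For $|v|\le\Lambda$ we can write $F(v)-F(0)=\Theta(|v|^p)$. Here $\Theta$ is smooth, convex and eventually affine, with $\Theta(0)=0$ and $0<\Theta'\le\delta=O(\varepsilon^c)$.

Fix a smooth even function $b$ with $b'>0$ on $(0,\infty)$, equal to $v^2$ near $0$ and to $|v|^p$ for $|v|\ge1$. For $0<\tau<1$ let
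$$A(v)=\Theta\big(\tau^pb(v/\tau)\big),\qquad g=A'.$$
Then $A=F-F(0)$ for $\tau\le|v|\le\Lambda$. Uniformly in $\tau$,
$$0\le A\le C\delta|v|^p,\qquad|g|\le C\delta|v|^{p-1},\qquad g'A\ge-Cg^2. \tag{12}$$
The last inequality follows from $b|b''|\le Cb'^2$ and the convexity of $\Theta$. All asymptotic estimates below are uniform in $\tau$.

**The functional.** Write $\|w\|=\|\nabla w\|_{L^2(\Omega)}$, and let $X$ be the space of $w\in H_0^1(\Omega)$ that are harmonic in every $D_i$. Choose $\zeta_i\in C_c^\infty(B_{2d}(\xi_i^*))$ equal to $1$ on $D_i$. For $\xi$ near $\xi^*$, set
$$T_\xi(x)=x+\sum\zeta_i(x)(\xi_i-\xi_i^*),\qquad w^\xi=w\circ T_\xi^{-1}.$$
Let $W_\xi$ be the harmonic replacement of $\mathcal G_\xi$ in the discs $B_d(\xi_i)$.

For $\|w-W_{\xi^*}\|<r_0$, with $r_0$ small, apply Lemma 2 to $a_iw$ in $D_i$. This gives $z_i,\rho_i,\mathbf c_i$ and $E_i$. Define
$$J(\xi,w)=\frac12\|w^\xi\|^2+\sum_iE_i(a_iw)-\int_{\Omega_\xi}A(w^\xi).$$
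The terms $E_i$, which contain all the concentration, do not depend on $\xi$.

The measure $-\Delta W_\xi$ spreads mass $8\pi a_i$ uniformly on $\partial B_d(\xi_i)$. Therefore
$$\int\nabla W_\xi\cdot\nabla w^\xi=8\pi\sum a_iw(\xi_i^*),\qquad\|W_\xi\|^2=64\pi^2\varphi(\xi)-32\pi m\log d.$$
Put $\Psi=-32\pi^2(\varphi-\varphi(\xi^*))$. Completing the square gives
$$\frac12\|w^\xi\|^2-8\pi\sum a_iw(\xi_i^*)=\Psi(\xi)+\frac12\|w^\xi-W_\xi\|^2+\text{const}.$$
The minimizer $W_\xi\circ T_\xi\in X$ of this quadratic functional is smooth in $\xi$. The last integral in $J$ equals $\int_{\Omega_{\xi^*}}A(w)\det DT_\xi$. So by (10) and (12), after subtracting a constant from $J$,
$$J=\Psi(\xi)+\tfrac12\|w^\xi-W_\xi\|^2+O(\eta),\qquad\partial_\xi J=\nabla\Psi(\xi)+O\big(\|w^\xi-W_\xi\|+\delta\big). \tag{13}$$

If $\partial_wJ=0$, then by (10) the function $v=(w+\sum a_iz_i)^\xi$ solves
$$-\Delta v=\sum a_i\rho_{i,\varepsilon}(\cdot-\xi_i)+\mathbf 1_{\Omega_\xi}\,g(v).$$
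In particular $v\in W^{2,r}(\Omega)$ for all $r<\infty$. Write $v=v_0+v_1$ for the Green potentials of the two terms on the right.

Each $\rho_{i,\varepsilon}$ is bounded in $L^1$ and has integral $8\pi+O(\eta)$. By (3) and (9), it tends to $0$ uniformly away from the origin. This proves the first statement in
$$v_0-\mathcal G_\xi\to0\ \text{ in }C^1\text{ away from the }\xi_i,\qquad\|w^\xi-W_\xi\|\le C\eta+\|v_1\|. \tag{14}$$
The second follows by testing $\partial_wJ=0$ with $w-W_\xi\circ T_\xi$.

**Proposition 3.** *For small $\lambda$ and every $\tau\in(0,1)$, $J$ has a critical point such that $\xi\to\xi^*$ as $\lambda\to0$ and, for some $\alpha>0$,*
$$\|v_1\|_{C^1(\overline\Omega)}+\int_{\Omega_\xi}|g(v)|\,|v|^{-\alpha}=O(\varepsilon^c). \tag{15}$$
*The functions $v_1$ form a precompact set in $C^1(\overline\Omega)$.*

If $g'$ were uniformly small, one would minimize $J$ in $w$ and apply the definition of stability to (13). Since $g'$ blows up as $\tau\to0$, a further argument is needed. It is given in Section 5.

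## 4. Proof of the Theorem

Take the critical point from Proposition 3. In this section $\mu_i,M_i,V_i$ are the data of the radial solution $\rho_i^0$. By the mean value property, the Green potential of $\rho^0_{i,\varepsilon}(\cdot-\xi_i)$ is
$$U_i(x)=\Gamma\rho_i^0\Big(\frac{x-\xi_i}\varepsilon\Big)-M_i\log\varepsilon+2\pi M_iH(x,\xi_i).$$
The Green potential of $(\rho_i-\rho_i^0)_\varepsilon(\cdot-\xi_i)$ is uniformly $O(L\|\rho_i-\rho_i^0\|_Y)$. Integration by parts gives the same bound in $H_0^1$. So (9) and (15) yield
$$v=\sum a_iU_i+O(\varepsilon^c)\quad\text{in }C(\overline\Omega)\cap H^1_0(\Omega). \tag{16}$$

**The cutoffs are inactive.** By (14) and (15), $|v|<\Lambda$ on $\Omega_\xi$, and $v$ is bounded outside the discs $B_{d/2}(\xi_i)$. Inside these discs $a_iv\le L+C$, by (11). The function $a_i\sum_ka_kU_k$ is superharmonic in $B_d(\xi_i)$ and exceeds $2$ on its boundary, so $a_iv>1$ there.

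Hence the potential in $J$ is everywhere $F_\tau(v)$, up to constants, where $F_\tau=F(0)+A$ for $|v|\le\Lambda$ and $F_\tau=F$ for $|v|\ge\tau$.

**The multipliers vanish.** We now have
$$-\Delta v-F_\tau'(v)=\sum a_i\,\mathbf c_i\cdot K_\varepsilon(\cdot-\xi_i).$$
As $\xi$ varies with $w$ fixed, $J$ equals $\int_\Omega(\frac12|\nabla v|^2-F_\tau(v))$ up to a constant, and $\partial_{\xi_i}v=-\zeta_i^\xi\nabla v$. So $\partial_{\xi_i}J=0$ reads $\int(\mathbf c_i\cdot K_\varepsilon(\cdot-\xi_i))\nabla v=0$. Integrating by parts gives
$$\Big(\int\rho_i\,D^2\chi\Big)\mathbf c_i=0.$$
This matrix is close to (4), so $\mathbf c_i=0$.

**Removing the regularization.** Fix $\lambda$ and let $\tau\to0$. The functions $v_0$ have uniformly bounded Laplacian. So along a subsequence $v$ converges in $C^1(\overline\Omega)$, and $\xi$ and the $\mu_i$ converge.

By (15), $\int_{|v|<t}|F'_\tau(v)|\le Ct^\alpha$ for $t<1$. By Fatou's lemma the limit satisfies the same bound, with $f$ in place of $F_\tau'$. Away from the zero set of the limit, $F_\tau'(v)$ converges uniformly. Hence it converges in $L^1$, and the limit solves $-\Delta v=f(v)$. Estimates that are uniform in $\tau$ pass to the limit.

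**Proof of (a).** The $C^1$ convergence follows from (14) and (15). By (9) and (15),
$$f(v)=\sum a_i\rho^0_{i,\varepsilon}(\cdot-\xi_i)+O(\varepsilon^c)\quad\text{in }L^1, \tag{17}$$
which gives the convergence of measures.

**Proof of (b).** At fixed $\mu$, Taylor's formula for the radial solution of (5) gives
$$\rho^0=e^{\omega_\mu}+\sum_{j=1}^3\eta^j\rho^{(j)}+\tilde\rho,\qquad\|\tilde\rho\|_Y=O(\eta^4).$$
The functions $\Gamma\rho^{(j)}+M(\rho^{(j)})\log\mu$ satisfy the equations and the normalization defining $V^j_\mu$, with $d^j_\mu=-M(\rho^{(j)})$. These conditions determine $V^j_\mu$, by the case $n=0$ in the proof of Lemma 1.

Substituting into $U_i$ and (16) gives the explicit terms of (b). The contribution of $\tilde\rho$ is uniformly $O(\eta^4L)$. Since $\tilde\rho$ is radial, $|\nabla\Gamma\tilde\rho|\le C\eta^4/(1+|y|)$, so its contribution is $O(\eta^3)$ in $H^1$ as well.

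**Proof of (c).** Put $s_i=\langle1+\eta V_i\rangle$. By (3), (7), (9), (11) and (17),
$$\int(F(v)-F(0))=\frac\pi2\sum M_i^2+O(\varepsilon^c),\qquad\eta\int vf(v)=2\pi\sum M_is_i+O(\varepsilon^c).$$
Expand $s^{1-p}$ about $s_i$ in (7). The linear term has mean zero, and by (8) the variance of $1+\eta V_i$ is $4\eta^2+O(\eta^3)$. Thus
$$M_i=4s_i^{1-p}\big(1+2p(p-1)\eta^2+O(\eta^3)\big).$$
Inserting this into (2) gives
$$\frac{\beta_\lambda}{4\pi m}=\big(1+4(p-1)\eta^2+O(\eta^3)\big)\Big(\frac1m\sum s_i^{2-2p}\Big)^{\frac{2-p}p}\Big(\frac1m\sum s_i^{2-p}\Big)^{\frac{2p-2}p}.$$
By (8), $\log s_i=\eta(\log8-2-2\log\mu_i)+O(\eta^2)$. So for fixed $t$,
$$\log\Big(\frac1m\sum s_i^t\Big)=\frac tm\sum\log s_i+2t^2\eta^2\mathcal V+O(\eta^3).$$
In the product, the terms linear in $t$ cancel. The quadratic terms add up to $4(p-1)(2-p)\eta^2\mathcal V$. This proves (c).

**Proof of (d).** We have $\int_{\partial\Omega}\partial_\nu\mathcal G_{\xi^*}=-8\pi\sum a_i=0$. If $\partial_\nu\mathcal G_{\xi^*}$ vanished identically, the extension of $\mathcal G_{\xi^*}$ by zero would be harmonic off its poles, hence zero. So $\partial_\nu\mathcal G_{\xi^*}$ takes both signs, and by (a) so does $\partial_\nu u_\lambda$.

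If $\partial\Omega$ is connected, every thin collar of it is connected and contains both signs of $u_\lambda$. It therefore contains a zero. ∎

## 5. The zero set: proof of Proposition 3

A solution of $-\Delta v=g(v)$ is *stable* in a disc if $\int(|\nabla\phi|^2-g'(v)\phi^2)\ge0$ for all $\phi$ supported there. Put $P=|\nabla v|^2+2A(v)$. The next proof modifies the test function $|\nabla v|$ of Sternberg and Zumbrun [SZ].

**Lemma 4.** *There are $\theta\in(0,\frac12)$ and $C$, independent of $\lambda$ and $\tau$, such that every stable solution in $B_{2r}$ satisfies*
$$\int_{B_r}|g(v)|\,A(v)^{-\theta}\le Cr\sup_{B_{2r}}P^{1/2-\theta}.$$

*Proof.* For a small fixed $t>0$, let
$$S=\{|\nabla v|^2<tA\},\qquad\psi=\max(|\nabla v|,\sqrt{tA}),\qquad Z=|g|\mathbf 1_S+|\nabla\sqrt P|.$$
Let $\zeta$ be Lipschitz with compact support. Use stability with $\psi\zeta$, and subtract the equation $-\Delta\nabla v=g'\nabla v$ tested with $\zeta^2\nabla v$. This gives
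$$\int\Big[|D^2v|^2-|\nabla\psi|^2+g'(\psi^2-|\nabla v|^2)\Big]\zeta^2\le\int\psi^2|\nabla\zeta|^2+\int_S\zeta\nabla\zeta\cdot\nabla(\psi^2-|\nabla v|^2).$$

On $S$, use $|\nabla\psi|\le t|g|/2$, $g^2\le2|D^2v|^2$ and (12). For small $t$, the bracket is at least $\frac12|D^2v|^2$. Also $Z\le C|D^2v|$ and $|\nabla(\psi^2-|\nabla v|^2)|\le C\sqrt P\,|D^2v|$ there.

Off $S$, where $P>0$, choose the first axis along $\nabla v$. The bracket equals $v_{12}^2+v_{22}^2$, while $\frac12\nabla P=|\nabla v|(-v_{22},v_{12})$. So the bracket is at least $Z^2$. Where $P=0$, both vanish almost everywhere.

Young's inequality now gives
$$\int Z^2\zeta^2\le C\int P|\nabla\zeta|^2.$$
Replace $\zeta$ by $\zeta(P+\iota)^{-\theta}$, with $\iota>0$. Since $\sqrt P\,|\nabla(P+\iota)^{-\theta}|\le2\theta Z(P+\iota)^{-\theta}$, the new term is absorbed when $\theta$ is small. Letting $\iota\to0$,
$$\int Z^2P^{-2\theta}\zeta^2\le C\int P^{1-2\theta}|\nabla\zeta|^2. \tag{18}$$

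Next put $s=A/P\in[0,\frac12]$ and $j(s)=e^{2(t+2)s/t}-1$, and consider the vector field
$$\mathbf X=(A+\iota)^{-\theta}\operatorname{sgn}(v)\,j(s)\nabla v.$$
It is locally Lipschitz, because $\operatorname{sgn}(v)j(s)\nabla v$ is a 1-homogeneous Lipschitz function of $(\operatorname{sgn}(v)\sqrt A,\nabla v)$. Using $j\le sj'$, we compute
$$(A+\iota)^\theta\operatorname{div}\mathbf X\ge|g|\Big((1-\theta)j'(s)\frac{|\nabla v|^2}P-j(s)\Big)-Cs|\nabla\sqrt P|\ge|g|-CsZ.$$
For the last step, note that off $S$ we have $|\nabla v|^2/P\ge t/(t+2)$, so the parenthesis is at least $1$. On $S$ it is bounded and $s\ge1/(t+2)$.

Finally, $sA^{-\theta}\le P^{-\theta}$, and hence $|\mathbf X|\le CP^{1/2-\theta}$. Integrating against a standard cutoff $\zeta$ and letting $\iota\to0$ gives
$$\int|g|A^{-\theta}\zeta\le C\int ZP^{-\theta}\zeta+C\int P^{1/2-\theta}|\nabla\zeta|.$$
Cauchy–Schwarz and (18) finish the proof. ∎

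**Lemma 5.** *Fix $k$. Suppose that $\partial_wJ=0$ and that $v$ has Morse index at most $k$ in $\Omega_\xi$. Then, for small $\lambda$, (15) holds and the functions $v_1$ are precompact in $C^1(\overline\Omega)$.*

*Proof.* We cover by discs of stability, as in [FZ]. Let $N=1+\|v\|_{C^1(\overline{\Omega_\xi})}$ and $\alpha=p\theta/2$. Call a dyadic square $Q$ of side $s\le1$ *good* if the concentric disc of radius $2s$ lies in $\Omega_\xi$ and $v$ is stable in it. We claim that for good $Q$,
$$\int_Q|g|\,|v|^{-\alpha}\le C\delta^\theta N^{1-\alpha}s^{1+\alpha}.$$
If $|v|\ge s$ on $Q$, this follows from $|g|\le C\delta|v|^{p-1}$. Otherwise $|v|\le CNs$ on $Q$, so $A^\theta|v|^{-\alpha}\le C\delta^\theta(Ns)^\alpha$. The claim then follows from Lemma 4, since $P\le CN^2$ and $\alpha<\theta$.

Fix a dyadic square $Q_0$ of side $r\le1$. Among its subsquares of side $s$, at most $Cr/s$ lie within $2s$ of $\partial\Omega_\xi$. At most $Ck$ have an unstable disc, because there cannot be $k+1$ disjoint unstable discs. Each maximal good subsquare is $Q_0$ or has a parent that is not good. So at most $Cr/s$ of them have side $s$.

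These squares cover $Q_0\cap\Omega_\xi$, since small discs are stable. Summing over $s$ gives
$$\int_{Q_0\cap\Omega_\xi}|g|\,|v|^{-\alpha}\le C\delta^\theta N^{1-\alpha}r^{1+\alpha},\qquad\int_{Q_0\cap\Omega_\xi}|g|\le C\delta^\theta Nr^{1+\alpha}.$$
In a $C^2$ domain, $|\nabla_xG(x,y)|\le C/|x-y|$. So the part of the integral for $\nabla v_1(x)$ over $|x-y|<r$ is $O(\delta^\theta Nr^\alpha)$. In particular $\|v_1\|_{C^1}\le C\delta^\theta N$.

By (14), $N\le C+C\delta^\theta N$. Hence $N\le C$, and (15) follows. The same bound near the diagonal, with the uniform continuity of $\nabla_xG$ away from it, makes the $\nabla v_1$ equicontinuous. ∎

To find critical points of bounded index we use the following standard theorem.

**Min-max theorem** [LS, Gh]. *Let $I$ be a $C^2$ functional on a Hilbert space. Let $c_*$ be the infimum of $\max I$ over continuous maps of the ball $\overline B^k$ with prescribed boundary values. Suppose that $c_*$ is finite and exceeds the values of $I$ on the boundary. Suppose also that, near level $c_*$, $I$ satisfies the Palais–Smale condition and has Fredholm Hessians. Then $I$ has a critical point at level $c_*$ of Morse index at most $k$.*

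We also need a finite-dimensional lemma, proved in Section 6.

**Lemma 6.** *The critical point $\xi^*$ is isolated. It has arbitrarily small open neighbourhoods $\mathcal U$ with the following property. There are $k\ge0$ and a continuous $\Xi:\overline B^k\to\mathcal U$ such that $\Psi\circ\Xi\le0$, $\Psi\circ\Xi<0$ on $\partial B^k$, and every continuous map $\overline B^k\to\mathcal U$ with the same boundary values meets $\{\Psi\ge0\}$.*

*Proof of Proposition 3.* Take $\mathcal U$ so small that $\xi^*$ is the only critical point of $\Psi$ in it and $\|W_\xi\circ T_\xi-W_{\xi^*}\|<r_0/4$ on it. By (13), we may also assume that $J\ge c_0>0$ whenever $\xi\in\mathcal U$ and $\|w-W_{\xi^*}\|\ge r_0/2$.

Choose a smooth $\Pi\ge0$ on $\mathcal U$ that tends to $\infty$ at $\partial\mathcal U$ and vanishes near $\xi^*$ and on the image of $\Xi$. Multiply $\Pi$ by a positive regular value of $-\Psi/\Pi$ on $\{\Pi>0\}$. Then $\xi^*$ is the only critical point of $\Psi+\Pi$ at level $0$.

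Let $I=J+\Pi(\xi)$. Near the boundary of its domain, $I\ge c_0$. We can therefore truncate $I$ smoothly between the levels $c_0/2$ and $c_0$, and extend it by a constant to $\mathbb R^{2m}\times X$. Below level $c_0/2$, $\partial_wI$ is a linear isomorphism plus a compact map, by (10). So the Palais–Smale and Fredholm conditions hold there.

Lift $\Xi$ by $\xi\mapsto(\xi,W_\xi\circ T_\xi)$. By (13) and Lemma 6, the min-max level is $O(\eta)$, while $I$ stays below a negative constant on the boundary. We obtain a critical point of $I$ with $I=O(\eta)$ and index at most $k$.

Variations of $w$ supported in $\Omega_{\xi^*}$ leave the $E_i$ unchanged. Hence $v$ has index at most $k$ in $\Omega_\xi$, and Lemma 5 applies. Now (14) gives $\|w^\xi-W_\xi\|=O(\eta)$. By (13), both $\Psi+\Pi$ and its gradient are $O(\eta)$ at $\xi$.

Thus $\xi\to\xi^*$. Since $\Pi$ vanishes near $\xi^*$, we have a critical point of $J$. ∎

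## 6. Proof of Lemma 6

For a nondegenerate critical point, $\Xi$ is simply the descending disc. This section covers degenerate stable points; compare King [K].

Put $\xi^*=0\in\mathbb R^n$, with $n=2m$. The function $\Psi$ is real analytic. We use the curve selection lemma, the local conic structure of semianalytic sets, and the uniform bound on the number of isolated points in the fibres of an analytic map on a compact ball [Mi, vDM].

**Step 1: the critical point is isolated.** Let $\ell_j\to0$ be regular values of $\nabla\Psi$, and put $\Psi_j=\Psi-\ell_j\cdot x$. These functions have boundedly many critical points in a fixed ball about $0$. Along a subsequence, these points accumulate at a finite set, hence only at $0$ in a smaller ball.

Suppose that $0$ is not isolated. By curve selection, in suitable $C^1$ coordinates $(t,y)$ inside the smaller ball, the segment $[0,1]\times\{0\}$ is critical. Then $|\nabla\Psi|$ is at most $C$ times the distance to this segment.

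Given $\iota>0$, choose a logarithmic cutoff $h_2$ that equals $1$ on some $[0,s]$, vanishes beyond $\iota$, and satisfies $|rh_2'(r)|\le\iota$. Choose $h_1\ge0$ supported in $[-s,1]$, with $-2\le h_1'<1$ and $h_1(\frac12)=\frac12$. Then
$$h(t,y)=\big(t-h_1(t)h_2(|y|),\,y\big)$$
is a diffeomorphism supported in $[-s,1]\times\overline B_\iota$, and it sends $(\frac12,0)$ to $0$. On this tube,
$$|\nabla(\Psi\circ h)|\le C(s+|y|)\big(1+|h_2'(|y|)|\big)\le C\iota.$$
So for large $j$, the function $\Psi_j\circ h$ is $C\iota$-close to $\Psi$ in $C^1$. Its critical points in the smaller ball all lie near $(\frac12,0)$. This contradicts stability.

**Step 2: construction of $\Xi$.** The Laplacian of $x\mapsto H(x,x)$ is $-2$ times the Bergman kernel on the diagonal [Su], so it is negative. Hence $\Delta_{\xi_1}\Psi>0$. By the splitting lemma, $\Psi=t^2+\psi(y)$ in analytic coordinates $x=(t,y)$.

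For small $r$, let $\Sigma_\pm=\{|x|=r,\ \pm\Psi>0\}$. Suppose that $\Sigma_-$ is not contractible. By Whitehead's theorem it contains an essential sphere $S^{k-1}$, with $k=0$ if it is empty. The set $\{\Psi<0\}\cap B_r$ is a punctured cone over $\Sigma_-$. Move the sphere to radius $r/2$ and cone it to $0$. This gives $\Xi$, with $\mathcal U=B_r$.

**Step 3: $\Sigma_-$ is not contractible.** Suppose that it is. Then $\Sigma_+$ is acyclic, by Alexander duality. It has the homotopy type of a suspension, because the halves $\pm t\ge0$ of $\{\Psi>0\}$ contract by increasing $|t|$. An acyclic suspension is simply connected, so $\Sigma_+$ is contractible.

For $0<\iota\ll r$, the set $\{|x|\le r,\ |\Psi|\le\iota\}$ is a contractible cobordism between the Milnor fibres $\{|x|\le r,\ \Psi=\pm\iota\}\simeq\Sigma_\pm$. It is a product along $|x|=r$.

The $h$-cobordism theorem says that a simply connected $h$-cobordism of dimension other than $4$ or $5$ is a product, compatibly with a given product structure on its side. (See [Sm] for dimension at least $6$. The cases of dimension at most $3$ used here follow from the Schoenflies theorem.) So if $n\ne4$, there is a function $\tilde\Psi$ with no critical point in $\overline B_r$ that equals $\Psi$ for $|x|\ge r$.

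Let $h_3$ be nondecreasing, equal to a tiny positive constant on $[0,r]$ and to $1$ beyond $2r$, with $h_3'\le2/r$. Then $h_3(|x|)\tilde\Psi$ is $O(r)$-close to $\Psi$ in $C^1$.

A critical point of this function near $0$ would satisfy $r\le|x|\le2r$, with $\nabla(\Psi^2)$ a negative multiple of $x$. Such points cannot accumulate at $0$. Otherwise curve selection would give a curve from $0$ along which $\Psi^2$ decreases from the value $0$. So for small $r$ there is no critical point near $0$, which contradicts stability.

If $n=4$, apply the same argument to $\psi$ on $\mathbb R^3$ and add $t^2$. The negative link of $\psi$ is homotopy equivalent to $\Sigma_-$, so both links of $\psi$ are discs in $S^2$. ∎

## 7. Connectedness is needed in (d)

We construct a smooth doubly connected domain and a nondegenerate critical point with $\sum a_i=0$ such that $\partial_\nu\mathcal G_{\xi^*}$ never vanishes. Any family satisfying (a) then has no zeros in a collar of the boundary.

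**A dipole on a cylinder.** The Green function of $(-T,T)\times\mathbb R/2\pi\mathbb Z$ is
$$\frac1{2\pi}\sum_{k\in\mathbb Z}g_{|k|}(t,t')e^{ik(\vartheta-\vartheta')},$$
where $g_k\ge0$ is the Dirichlet Green function of $-\partial_t^2+k^2$. Place charges $+1$ and $-1$ at $(t_1,0)$ and $(t_2,0)$, with $\ell=t_1-t_2>0$. The corresponding function $\varphi_C(t_1,t_2)$ tends to $-\infty$ at the boundary of its domain, and
$$2\pi\varphi_C=\frac T2-\frac{(\ell-T)^2}{2T}+\sum_{k\ge1}\Big(2g_k(t_1,t_1)+2g_k(t_2,t_2)-\frac2k-4g_k(t_1,t_2)\Big).$$
Since $2kg_k(t,t)\le1-e^{-2k(T-|t|)}$, the series is at most $-\sum_ie^{-2(T-|t_i|)}$. At $(T/2,-T/2)$ it tends to $0$ as $T\to\infty$. So the maximizers of $\varphi_C$ satisfy $\ell/T\to1$ and $T-|t_i|\to\infty$.

For $k\ge1$ we have $|\partial_tg_k(\pm T,t_i)|\le e^{-k(T-|t_i|)}$. Hence, at any maximizer, the $t$-derivative of the dipole potential on both boundary circles is $-\ell/(4\pi T)+o(1)$. Fix $T$ so large that it is negative.

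**Lifting to an annulus.** Lift the two charges to $\{|\log|z||<T/n\}$ by the $n$-fold covering $z\mapsto n\log z$. On these configurations of $2n$ charges,
$$\varphi=n\varphi_C+\frac{t_1+t_2}{2\pi}+\text{const}.$$
By dihedral symmetry, a maximizer in $(t_1,t_2)$ is a critical point $\xi^*$ of $\varphi$. For large $n$ it is close to a maximizer of $\varphi_C$, so $\partial_\nu\mathcal G_{\xi^*}$ never vanishes.

**Making it nondegenerate.** Choose a complex polynomial $Q$ with $Q'(\xi_i^*)=0$ and $Q''(\xi_i^*)=1$ for all $i$. For small $s$, deform the annulus by the conformal map $z\mapsto\int_0^ze^{sQ}$. This adds $\frac s{2\pi}\sum\operatorname{Re}Q(\xi_i)$ to $\varphi$, and the normal derivative of $\mathcal G_{\xi^*}$ still never vanishes.

The point $\xi^*$ stays critical. Its Hessian determinant is a polynomial in $s$ with nonzero leading coefficient. So for small $s\ne0$ it is nondegenerate, and hence $C^1$-stable. ∎
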